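\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ha}{\mathbb{H}}
\newcommand{\Oc}{\mathbb{O}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Tr}{\operatorname{Trace}}
\newcommand{\rt}{\operatorname{Re}\operatorname{Trace}}
\newcommand{\sd}{\mathbin{\triangle}}

\title[On the longest octonionic frames]{\textbf{On the longest octonionic frames and a third question of James}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that $\Oc^n$ contains at most $11n/4$ orthonormal vectors, and that this number is attained exactly when $8$ divides $n$. The frames attaining it form homogeneous spaces whose limit satisfies Bott periodicity. We also answer the question of I.~M.~James whether $V_n(\Oc^n)$ behaves like a group: it is an $H$-space only for $n=1$.
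\end{abstract}

\maketitle

\section{\textbf{Introduction}}\label{sec1}

For $F=\R,\mathbb{C},\Ha$, the Stiefel manifold $V_k(F^n)$ of orthonormal $k$-frames in $F^n$ is non-empty exactly when $k\leqslant n$. The longest frames form the classical groups $O(n)$, $U(n)$ and $\Sp(n)$, and the stable homotopy groups of these are periodic by Bott's theorem \cite{Bo59}. This paper determines what becomes of these three facts over the octonions.

With $\langle a,b\rangle_{\Oc}=\sum_j a_j\overline{b_j}$, James \cite{Ja58} defined in 1958 the octonionic Stiefel space
\begin{equation}
V_k(\Oc^n)=\{A\in M_{k\times n}(\Oc)~|~A\overline{A}^t=I_k\},
\end{equation}
and showed that $V_2(\Oc^n)$ is an $S^{8n-9}$-bundle over $S^{8n-1}$. He asked whether these spaces are manifolds and whether their projections are fiber maps. In their study of those two questions, Qian, Tang and Yan \cite{QTY22} proved that $V_3(\Oc^n)$ is a closed smooth manifold of dimension $24n-27$. They also exhibited four orthonormal vectors in $\Oc^2$ (see also \cite{HRX26}). So $V_n(\Oc^n)$ need not be the last member of the family, and there are two basic \textbf{Questions}:
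\begin{itemize}
\item[(A)] What is the largest $k$, denoted by $\kappa(n)$, for which $V_k(\Oc^n)$ is non-empty, and what do the longest frames look like?
\item[(B)] Does $V_n(\Oc^n)$ have any of the properties of a group space?
\end{itemize}
Question (B) is a third question of James (\cite{Ja58}, cf. \cite[Section 4]{HRX26}). It is known that $V_2(\Oc^2)$ is not an $H$-space (\cite{Ja61}, \cite{DS69}). For Question (A), block sums of the example in $\Oc^2$ give $\kappa(n)\geqslant 2n-1$, and the general bound of \cite{KLST08} gives $\kappa(n)\leqslant 4n$. Our first main result shows that the true ratio is neither $2$ nor $4$.

\begin{thm}\label{count}
For every $n\geqslant 1$,
$$\frac{11n}{4}-5<\kappa(n)\leqslant \frac{11n}{4},$$
and $\kappa(n)=11n/4$ if and only if $8$ divides $n$. Moreover, $\kappa(n+8)=\kappa(n)+22$ for all sufficiently large $n$.
\end{thm}

\begin{rem}\label{22}
Let $1,e_1,\cdots,e_7$ be the standard basis of $\Oc$ and put $z=\frac{1}{\sqrt 8}(1,e_1,\cdots,e_7)\in\Oc^8$. The $22$ vectors
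$$z,\qquad e_i(e_jz)\quad (1\leqslant i<j\leqslant 7)$$
are orthonormal. We write $A_1\in V_{22}(\Oc^8)$ for this frame. When $8$ does not divide $n$, Theorem \ref{count} leaves at most five possible values for $\kappa(n)$, and we do not decide between them.
\end{rem}

The group $O(k)\times O(n)$ acts on $V_k(\Oc^n)$ by $A\mapsto SAT^t$. At the extremal ratio this action is transitive, so $A_1$ and its block sums are essentially the only examples. It is here, and not at $k=n$, that the behaviour of the classical groups reappears.

\begin{thm}\label{bott}
For every $r\geqslant 1$, the space $V_{22r}(\Oc^{8r})$ is a homogeneous manifold:
$$V_{22r}(\Oc^{8r})\cong \big(O(22r)\times O(8r)\big)/O(r),$$
where $O(r)$ is embedded by $g\mapsto(g\otimes I_{22},\,g\otimes I_8)$. The union $\mathcal V$ of these spaces under $A\mapsto A\oplus A_1$ is weakly equivalent to $O\times \mathcal F$, where $\mathcal F$ is the homotopy fiber of $2:BO\to BO$. In particular $\Omega^8\mathcal V\simeq\mathcal V$, and the homotopy groups are
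\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$i \bmod 8$&$0$&$1$&$2$&$3$&$4,5,6$&$7$\\
\hline
$\pi_i(\mathcal V)$&$\Z_2\oplus\Z_2$&$\Z_2\oplus\Z_4$&$\Z_2$&$\Z\oplus\Z_2$&$0$&$\Z\oplus\Z_2$\\
\hline
\end{tabular}
\end{center}
\end{thm}

We turn to Question (B). A simply connected finite complex $X$ is \emph{rationally elliptic} if $\pi_*(X)\otimes\Q$ is finite dimensional. Otherwise it is \emph{rationally hyperbolic}, and then $\sum_{i\leqslant j}\dim\pi_i(X)\otimes\Q$ grows exponentially with $j$. Simply connected finite $H$-spaces and simply connected compact homogeneous spaces are elliptic (cf. \cite{FHT01}).

\begin{thm}\label{hyp}
For $3\leqslant k\leqslant n$, the space $V_k(\Oc^n)$ is $6$-connected and rationally hyperbolic. For $4\leqslant k\leqslant n$, its rational cohomology does not satisfy Poincar\'e duality, so it is not homotopy equivalent to a closed manifold.
\end{thm}

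This gives a negative answer to the question of James.

\begin{cor}\label{group}
$V_n(\Oc^n)$ is an $H$-space if and only if $n=1$. For $n\geqslant 3$ it does not even have the rational homotopy type of an $H$-space or of a compact homogeneous space. The union of the spaces $V_n(\Oc^n)$ under $A\mapsto A\oplus 1$ is weakly contractible.
\end{cor}

The bound in Theorem \ref{count} comes from a general theorem on Clifford systems. Let $t\geqslant 0$, and let $E_1,\cdots,E_{2t+3}$ be orthogonal operators on $\R^l$ with
\begin{equation}\label{cliff}
E_iE_j+E_jE_i=2(-1)^{t+1}\delta_{ij}I.
\end{equation}
They are skew-symmetric for even $t$ and symmetric for odd $t$. The product $\omega=E_1\cdots E_{2t+3}$ is an involution commuting with every $E_i$, and the system is called \emph{definite} if $\omega=\pm I$. A subspace $W\subset\R^l$ is \emph{isotropic} if $E_iW\perp W$ for all $i$.

\begin{thm}\label{iso}
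Put $q=|\Tr\omega|$. Every isotropic subspace $W$ satisfies
\begin{equation}\label{bound}
\dim W\leqslant \frac l2-\frac{q}{2^{2t+3}}\binom{2t+2}{t+1}.
\end{equation}
The largest isotropic subspaces miss this bound by less than $2^{2t+1}$, and they attain it if and only if $2^{2t+2}$ divides $q$. In the definite case, the subspaces attaining the bound form a single orbit of the group of isometries commuting with all $E_i$.
\end{thm}

\begin{rem}
Theorem \ref{iso} has two further geometric meanings.
\begin{itemize}
\item[(1)] For even $t$, the system defines a group of Heisenberg type, and isotropic subspaces are the tangent spaces of its horizontal submanifolds. Kaplan, Levstein, Saal and Tiraboschi \cite{KLST08} proved that a maximal one has dimension between $l/(2t+4)$ and $l/2$, and classified those of dimension $l/2$. In the present setting these exist only for $q=0$. Theorem \ref{iso} treats every $q$. For the octonionic Heisenberg group $\Oc^n\oplus\mathrm{Im}\,\Oc$, the largest dimension of a horizontal submanifold is $\kappa(n)$.
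\item[(2)] For odd $t$, the system defines a family of OT-FKM type \cite{FKM81} with $m=2t+2$. The unit spheres of isotropic subspaces are the great spheres contained in the focal submanifold $M_+$. For example, a great sphere in $M_+\cong V_2(\Oc^n)$ has dimension at most $93n/16-1$, and this is attained exactly when $16$ divides $n$.
\end{itemize}
\end{rem}

The number $22=1+6+15$ is the size of a Hamming ball of radius $2$ in the $6$-cube. The translates of an isotropic subspace by Clifford monomials form a family of subspaces indexed by a cube, in which distant members are orthogonal. We prove a version of Kleitman's diameter theorem \cite{Kl66} for such families (Theorem \ref{cube}). Its inequality also follows from the inertia bound of Wocjan and Elphick \cite{WE18} for projective packings, applied to folded cubes; compare the spectral proof of Kleitman's theorem in \cite{HKP20}. The new parts are the link with Clifford systems and the description of all extremal families. For ordinary set systems, the extremal case is due to Bezrukov \cite{Be87} and Frankl \cite{Fr17}.

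Section \ref{sec2} contains the diameter theorem. In Section \ref{sec3} we deduce Theorems \ref{iso}, \ref{count} and \ref{bott}. Section \ref{sec4}, which is independent of these, proves Theorem \ref{hyp} and Corollary \ref{group}.

\section{A diameter theorem for families of subspaces}\label{sec2}

Put $N=2t+2$ and $[N]=\{1,\cdots,N\}$. The vertices of the $N$-cube are the subsets $\alpha\subset[N]$, and the distance between $\alpha$ and $\beta$ is $|\alpha\sd\beta|$.

\begin{thm}\label{cube}
Let $W_\alpha$, $\alpha\subset[N]$, be subspaces of $\R^l$ such that $W_\alpha\perp W_\beta$ whenever $|\alpha\sd\beta|>2t$. Then
\begin{equation}\label{kle}
\sum_\alpha\dim W_\alpha\leqslant l\sum_{a=0}^t\binom Na.
\end{equation}
Equality holds if and only if there is an orthogonal decomposition $\R^l=\bigoplus_{\gamma\subset[N]}Z_\gamma$ with
\begin{equation}\label{ball}
W_\alpha=\bigoplus_{|\alpha\sd\gamma|\leqslant t}Z_\gamma\qquad\text{for all }\alpha.
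\end{equation}
In that case $Z_\gamma=\bigcap_{|\alpha\sd\gamma|\leqslant t}W_\alpha$.
\end{thm}

We prepare the proof with two lemmas. Let $\mathcal S$ be the space of functions $s$ on the cube with $s(\alpha)\in W_\alpha$ for all $\alpha$. Its dimension is the left side of (\ref{kle}). For $A\subset[N]$ put
$$\chi_A(\alpha)=(-1)^{|A\cap\alpha|},\qquad \widehat s(A)=\sum_\alpha\chi_A(\alpha)s(\alpha)\in\R^l,$$
and write $\chi_i=\chi_{\{i\}}$. If $s\in\mathcal S$, then $\chi_is\in\mathcal S$ and $\widehat{\chi_is}(A)=\widehat s(A\sd\{i\})$.

Let $I\subset[N]$ with $|I|\geqslant 2t+1$, and let $s,s'\in\mathcal S$. For each pair $\alpha,\beta$, either $\langle s(\alpha),s'(\beta)\rangle=0$, or $|\alpha\sd\beta|\leqslant 2t$ and hence $\prod_{i\in I}(\chi_i(\beta)-\chi_i(\alpha))=0$. Multiplying these two quantities and summing over $\alpha,\beta$, we obtain
\begin{equation}\label{key}
\sum_{C\subset I}(-1)^{|C|}\,\langle\widehat s(C),\widehat{s'}(I\setminus C)\rangle=0 .
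\end{equation}

Order the subsets of $[N]$ by the weight $w(A)=\sum_{i\in A}2^i$. As in the method of standard monomials (cf. \cite{ARS02}), consider the spaces of leading coefficients
$$G_A=\{\widehat s(A)~|~s\in\mathcal S,\ \widehat s(B)=0\text{ whenever }w(B)<w(A)\}.$$
They are the successive quotients of a filtration of $\mathcal S$, so $\dim\mathcal S=\sum_A\dim G_A$.

\begin{lem}\label{orth}
If $|A\cup B|\geqslant 2t+1$, then $G_A\perp G_B$.
\end{lem}

\begin{proof}
Suppose that $\widehat s$ vanishes below $B$ and that $i\in B$. If $w(C)<w(B\setminus\{i\})$, then $w(C\sd\{i\})<w(B)$. So $\widehat{\chi_is}$ vanishes below $B\setminus\{i\}$, where it takes the value $\widehat s(B)$. Thus $G_B\subset G_{B\setminus\{i\}}$, and we may assume $A\cap B=\varnothing$.

Apply (\ref{key}) with $I=A\cup B$, where $\widehat s$ vanishes below $A$ and $\widehat{s'}$ vanishes below $B$. For $C\neq A$, either $w(C)<w(A)$ or $w(I\setminus C)<w(B)$. The only remaining term gives $\langle\widehat s(A),\widehat{s'}(B)\rangle=0$.
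\end{proof}

The next lemma is a subspace form of the inequality behind Katona's union theorem \cite{Ka64}. The use of the inclusion map follows the idea of Frankl and F\"uredi \cite{FF84}.

\begin{lem}\label{level}
For $0\leqslant a\leqslant t$,
$$\sum_{|A|=a}\dim G_A+\sum_{|B|=2t+1-a}\dim G_B\leqslant l\binom Na,$$
and equality forces $G_B=0$ for all $B$ with $|B|=2t+1-a$.
\end{lem}

\begin{proof}
In this proof $A$ ranges over the $a$-subsets and $T$ over the $(a+1)$-subsets of $[N]$. Put $H_T=G_{[N]\setminus T}$ and $K_A=\sum_{T\supset A}H_T$. By Lemma \ref{orth},
$$G_A\perp K_A,\qquad H_T\perp H_{T'}\ \text{ if }|T\cap T'|\leqslant 1.$$
For $h=(h_T)\in\bigoplus_T H_T$ and $C\subset[N]$, put $h^C=\sum_{T\supset C}h_T$. Define
$$\partial:\bigoplus_TH_T\longrightarrow\bigoplus_AK_A,\qquad \partial h=(h^A)_A.$$
Since $\dim G_A+\dim K_A\leqslant l$, it suffices to show that $\partial$ is injective, and that it is not surjective unless all $H_T$ vanish. We shall use
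\begin{equation}\label{avg}
(a+1-|C|)\,h^C=\sum_{A\supset C}h^A\qquad(|C|\leqslant a).
\end{equation}

If $\partial h=0$, then $h^C=0$ for $|C|\leqslant a$. By inclusion and exclusion,
$$0=\sum_{T\cap T'=\varnothing}\langle h_T,h_{T'}\rangle=\sum_C(-1)^{|C|}|h^C|^2=(-1)^{a+1}\sum_T|h_T|^2 .$$
Hence $\partial$ is injective.

Now let $0\neq v\in H_{T_0}$ and choose $A_0\subset T_0$. Suppose that $\partial h$ has the component $v$ at $A_0$ and no other non-zero component. If $T\cap A_0=\varnothing$, then $|T\cap T_0|\leqslant 1$ and so $h_T\perp v$. Using (\ref{avg}), we get
\begin{align*}
0=\sum_{T\cap A_0=\varnothing}\langle h_T,v\rangle&=\sum_{C\subset A_0}(-1)^{|C|}\langle h^C,v\rangle\\
&=|v|^2\sum_{c=0}^a\binom ac\frac{(-1)^c}{a+1-c}=|v|^2\int_0^1(x-1)^a\,dx .
\end{align*}
The integral is not zero, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cube}]
Lemma \ref{orth} gives $G_{[N]}=0$. Summing Lemma \ref{level} over $a$ therefore proves (\ref{kle}). A family of the form (\ref{ball}) clearly satisfies the hypothesis and gives equality.

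Conversely, assume equality. Then $G_B=0$ for $|B|>t$, so the map $s\mapsto(\widehat s(C))_{|C|\leqslant t}$ is injective on $\mathcal S$. By counting dimensions it is bijective. Thus, for $|A|=t$ and $v\in\R^l$, there is a unique $s_{A,v}\in\mathcal S$ with
$$\widehat s_{A,v}(A)=v,\qquad \widehat s_{A,v}(C)=0\quad(|C|\leqslant t,\ C\neq A).$$
Apply (\ref{key}) to $s_{A,v}$ and $s_{B,v'}$, where $|A|=|B|=t$, $|I|=2t+1$ and $B\subset I$. In each term, one of $C$ and $I\setminus C$ has at most $t$ elements. Hence
\begin{equation}\label{two}
\langle\widehat s_{A,v}(I\setminus B),v'\rangle=
\begin{cases}\langle v,\widehat s_{B,v'}(I\setminus A)\rangle,&A\subset I,\\ 0,&A\not\subset I.\end{cases}
\end{equation}

Let $|T|=t+1$ and $A\not\subset T$. Choose $i\in A\setminus T$, and take $I=[N]\setminus\{i\}$ and $B=I\setminus T$. Then (\ref{two}) gives
\begin{equation}\label{van}
\widehat s_{A,v}(T)=0\qquad(|T|=t+1,\ A\not\subset T).
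\end{equation}

For $j\notin A$, define a linear operator by $\Gamma_{A,j}v=\widehat s_{A,v}(A\cup\{j\})$. If $A$, $B$, $\{j\}$ are disjoint, then (\ref{two}) says that $\Gamma_{A,j}$ is the transpose of $\Gamma_{B,j}$. Two $t$-subsets of $[N]\setminus\{j\}$ which differ in one element are both disjoint from a third one. It follows that $\Gamma_j:=\Gamma_{A,j}$ is independent of $A$ and symmetric.

We claim that
\begin{equation}\label{mult}
\chi_j\,s_{A,v}=s_{A,\Gamma_jv}\qquad(j\notin A).
\end{equation}
Indeed, let $|C|\leqslant t$. The coefficient of the left side at $C$ is $\widehat s_{A,v}(C\sd\{j\})$. By the definition of $s_{A,v}$ and (\ref{van}), it vanishes unless $A\subset C\sd\{j\}$, that is, unless $C=A$. For $C=A$ it equals $\Gamma_jv$. This proves (\ref{mult}).

Any two indices lie outside some $t$-subset $A$. So (\ref{mult}) shows that $\Gamma_1,\cdots,\Gamma_N$ are commuting symmetric involutions. Their joint eigenspaces
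$$Z_\gamma=\{v~|~\Gamma_jv=\chi_j(\gamma)v\text{ for all }j\}$$
give an orthogonal decomposition of $\R^l$. For $v\in Z_\gamma$, (\ref{mult}) shows that $s_{A,v}$ is supported on the subcube $\{\alpha~|~\alpha\sd\gamma\subset A\}$. The characters $\chi_C$ with $C\subset A$ form an orthogonal basis of the functions on this subcube, so $s_{A,v}(\alpha)=2^{-t}\chi_A(\alpha)v$ there. As $A$ is arbitrary, $v\in W_\alpha$ whenever $|\alpha\sd\gamma|\leqslant t$. Hence $W_\alpha$ contains the right side of (\ref{ball}), and the total dimensions force equality.

The last assertion holds because no ball of radius $t$ in the $N$-cube contains a ball of the same radius with a different center.
\end{proof}

\section{Isotropic subspaces and the longest frames}\label{sec3}

We keep $N=2t+2$. The Clifford algebra $\mathcal C_N$, with anticommuting generators of square $-1$, is simple because $N$ is even. Hence its orthogonal modules are determined up to isometric isomorphism by their dimension, and a smaller one embeds isometrically in a larger one.

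\begin{proof}[Proof of Theorem \ref{iso}]
We first treat the definite case, where $q=l$. Put $x_i=E_iE_{N+1}$ for $i\in[N]$. These operators are orthogonal, anticommute and have square $-I$, so $\R^l$ is an orthogonal $\mathcal C_N$-module. Write $x_\alpha=\prod_{i\in\alpha}x_i$, in increasing order. Then $x_\alpha x_\beta=\pm x_{\alpha\sd\beta}$, and $\omega=\pm I$ gives
\begin{equation}\label{Ex}
x_{[N]}=\pm E_{N+1},\qquad x_{[N]\setminus\{i\}}=\pm E_i ,
\end{equation}
with signs depending only on $t$, $i$ and the sign of $\omega$. So $W$ is isotropic if and only if $x_\alpha W\perp W$ whenever $|\alpha|>2t$. Equivalently, the family $W_\alpha=x_\alpha W$ satisfies the hypothesis of Theorem \ref{cube}. Therefore
$$\dim W\leqslant\frac{l}{2^N}\sum_{a=0}^t\binom Na=\frac l2-\frac{l}{2^{N+1}}\binom N{t+1},$$
which is (\ref{bound}).

Suppose that equality holds. Since $x_\beta W_\alpha=W_{\alpha\sd\beta}$, the last assertion of Theorem \ref{cube} gives $x_\beta Z_\gamma=Z_{\beta\sd\gamma}$. With $Z=Z_\varnothing$, we obtain orthogonal decompositions
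\begin{equation}\label{Z}
\R^l=\bigoplus_{\alpha}x_\alpha Z,\qquad W=\bigoplus_{|\alpha|\leqslant t}x_\alpha Z,
\end{equation}
and $Z$ is determined by $W$. In particular $2^N$ divides $l$. Conversely, if $2^N$ divides $l$, then $\R^l$ is a sum of copies of the regular module $\mathcal C_N$. So there is a subspace $Z$ giving the first decomposition in (\ref{Z}), and the second one defines an isotropic subspace attaining the bound. Given two such subspaces $Z,Z'$, any isometry $Z\to Z'$ extends uniquely to an isometry of $\R^l$ commuting with the $x_i$, hence with the $E_i$. This proves the assertion on orbits.

For arbitrary $l$, split off a submodule of dimension less than $2^N$ whose complement has dimension divisible by $2^N$. An extremal subspace of the complement misses the bound by less than $2^{N-1}$.

Next we reduce the general case to the definite one. Let $M^\pm$ be the eigenspaces of $\omega$. Changing the sign of $E_1$ if necessary, assume $\dim M^+\geqslant\dim M^-$. The systems $(E_i)$ on $M^+$ and $(-E_i)$ on $M^-$ both have product $I$. By (\ref{Ex}) there is an isometric embedding $\iota:M^-\to M^+$ with $E_i\iota=-\iota E_i$. Put
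$$L=\{v+\iota v~|~v\in M^-\},\qquad D=(M^-\oplus\iota M^-)^\perp .$$
Then $D$ is a definite submodule of dimension $q$, the space $L$ is isotropic of dimension $(l-q)/2$, and $\R^l=D\oplus L\oplus E_1L$ orthogonally. If $W_0\subset D$ is isotropic, then so is $W_0\oplus L$.

Conversely, let $W$ be isotropic. The projection $W_0$ of $W\cap(D\oplus L)$ to $D$ is isotropic, and the kernel of this projection is $W\cap L$. The projection of $W$ to $E_1L$ has kernel $W\cap(D\oplus L)$, and its image is orthogonal to $E_1(W\cap L)$. Thus
$$\dim W\leqslant\dim W_0+\dim(W\cap L)+\big(\dim L-\dim(W\cap L)\big).$$
So the largest isotropic dimension in $\R^l$ exceeds that in $D$ by exactly $(l-q)/2$, and the theorem follows.
\end{proof}

From now on, $E_1,\cdots,E_7$ denote the left multiplications by $e_1,\cdots,e_7$ on $\Oc^n=\R^n\otimes\Oc$. They form a definite system (\ref{cliff}) with $t=2$ and $l=8n$. The components of $\langle a,b\rangle_\Oc$ are $\langle a,b\rangle$ and $\langle a,E_ib\rangle$. Hence \emph{$V_k(\Oc^n)$ is the space of real orthonormal $k$-frames which span an isotropic subspace.}

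\vspace{3mm}
\noindent\textbf{Theorem \ref{count}.}
\emph{We have $11n/4-5<\kappa(n)\leqslant 11n/4$, with equality on the right exactly when $8$ divides $n$, and $\kappa(n+8)=\kappa(n)+22$ for large $n$.}

\begin{proof}
Theorem \ref{iso} gives $\kappa(n)\leqslant\frac{22}{64}\cdot 8n$, with equality if and only if $64$ divides $8n$.

Block sums show that $\kappa(n+n')\geqslant\kappa(n)+\kappa(n')$. We have $\kappa(1)\geqslant1$, and $\kappa(2)\geqslant4$ by \cite[Remark 1.2]{QTY22}. Also $\kappa(7)\geqslant15$. Indeed, the $G_2$-module $\Oc^7=\mathrm{Im}\,\Oc\otimes\Oc$ contains a submodule $W=\mathbf 1\oplus\mathbf{14}$. Clifford multiplication is equivariant, and $\mathbf 7\otimes W=\mathbf 7\oplus\mathbf 7\oplus\mathbf{27}\oplus\mathbf{64}$ has no irreducible summand in common with $W$. So $W$ is isotropic. Consequently, for $j=1,\cdots,7$, the number $\kappa(8r+j)-22r$ is at least
$$1,\ 4,\ 5,\ 8,\ 9,\ 12,\ 15,$$
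respectively. Each of these exceeds $11j/4-5$.

Finally, the non-negative integer $11n-4\kappa(n)$ does not increase when $n$ is replaced by $n+8$. It is therefore eventually constant on each residue class modulo $8$.
\end{proof}

For the vector $z$ of Remark \ref{22} and $\alpha\neq\varnothing$, we have $\langle z,x_\alpha z\rangle=\frac18\Tr(x_\alpha|_\Oc)=0$, because $x_\alpha$ anticommutes with some $x_i$. So $Z=\R z$ satisfies (\ref{Z}). The monomials $x_\alpha$ with $|\alpha|\leqslant2$ are, up to sign, $I$ and the products $E_iE_j$. This verifies Remark \ref{22}.

\vspace{3mm}
\noindent\textbf{Theorem \ref{bott}.}
\emph{$V_{22r}(\Oc^{8r})\cong(O(22r)\times O(8r))/O(r)$, and the limit $\mathcal V$ is weakly equivalent to $O\times\mathcal F$, which is $8$-periodic.}

\begin{proof}
The $E_i$ generate the full algebra of real endomorphisms of $\Oc$. So the isometries of $\R^{8r}\otimes\Oc$ commuting with them form the group $O(8r)$. By Theorem \ref{iso}, this group is transitive on the isotropic subspaces of dimension $22r$. The group $O(22r)$ is transitive on the orthonormal bases of each. Hence the product is transitive on $V_{22r}(\Oc^{8r})$.

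Take the base point $A_r=I_r\otimes A_1$. It is fixed by all pairs $(g\otimes I_{22},g\otimes I_8)$ with $g\in O(r)$. Conversely, let $(S,T)$ fix $A_r$. Then $T$ preserves the span $W$ of the rows, hence also the subspace $Z=\R^r\otimes z$ in (\ref{Z}), on which it acts by some $g\in O(r)$. Since $Z$ generates the module, $T=g\otimes I_8$. As $S$ is determined by $T$, the isotropy group is as stated.

These identifications are compatible with $A\mapsto A\oplus A_1$. So $\mathcal V$ is weakly equivalent to the homotopy fiber of a map $BO\to BO\times BO$ which classifies $(22\xi,8\xi)$ on each finite Grassmannian, where $\xi$ is the reduced tautological class. This determines the map up to homotopy. In fact, $BO$ is exhausted by the Grassmannians $G_{2s}(\R^{4s+1})$, whose groups $KO^{-1}$ are finite, so the Milnor $\lim^1$ term vanishes.

The matrix $\left(\begin{smallmatrix}3&-8\\-4&11\end{smallmatrix}\right)\in SL_2(\Z)$ defines a self-equivalence of $BO\times BO$ and sends $(22,8)$ to $(2,0)$. Thus the fiber is $\mathcal F\times\Omega BO\simeq\mathcal F\times O$. Both factors are $8$-periodic by \cite{Bo59}. The groups $\pi_i(\mathcal F)=\pi_{i+1}(KO;\Z_2)$ for $i=0,\cdots,7$ are the familiar groups $\Z_2,\Z_4,\Z_2,\Z_2,0,0,0,\Z_2$. Adding $\pi_i(O)$ gives the table.
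\end{proof}

\section{The topology of $V_k(\Oc^n)$ for $k\leqslant n$}\label{sec4}

In this section cohomology has rational coefficients. Compact semialgebraic sets are finite polyhedra, so we may use the following results.
\begin{itemize}
\item[(a)] A surjective map of connected finite polyhedra whose fibers are spheres of dimension at least $7$ induces isomorphisms on $\pi_i$ for $i\leqslant6$ (Smale \cite{Sm57}).
\item[(b)] The cohomology of a rationally elliptic finite complex satisfies Poincar\'e duality. If its top degree is $d$, then the degrees of the odd generators of the minimal model have sum at most $2d-1$ (Halperin \cite{Ha77}, Friedlander--Halperin \cite{FH79}).
\item[(c)] Suppose that a circle acts linearly on Euclidean space and preserves a compact connected semialgebraic set whose cohomology satisfies Poincar\'e duality. Then the cohomology of each component of the fixed point set satisfies Poincar\'e duality (Chang--Skjelbred \cite{CS72}, Bredon \cite{Br73}).
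\end{itemize}

\begin{lem}\label{conn}
For $k\leqslant n$, the space $V_k(\Oc^n)$ is $6$-connected.
\end{lem}

\begin{proof}
For $j<n$, each fiber of $V_{j+1}(\Oc^n)\to V_j(\Oc^n)$ is the unit sphere of a subspace of dimension at least $8(n-j)\geqslant8$. A closed surjection with connected fibers and connected image has a connected domain. The lemma follows by induction from $V_1(\Oc^n)=S^{8n-1}$ and (a).
\end{proof}

\begin{lem}\label{quat}
Let $P_1,\cdots,P_5$ be anticommuting symmetric involutions of $\R^{8s}$ with product $\pm I$. There is an isometry $\R^{8s}\cong M_{2\times s}(\Ha)$ under which
$$\{c~|~|c|=1,\ \langle P_ic,c\rangle=0\text{ for all }i\}=\tfrac1{\sqrt2}V_2(\Ha^s),$$
and the operators commuting with all $P_i$ are the right multiplications by quaternionic matrices.
\end{lem}

\begin{proof}
The $P_i$ generate the algebra $M_{2\times2}(\Ha)$. So we may identify them with the left multiplications by a basis of the traceless Hermitian $2\times2$ matrices. Since $\langle P_ic,c\rangle=\rt(P_ic\overline c^t)$, the equations say that $c\overline c^t=\frac12I_2$.
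\end{proof}

The projections between octonionic Stiefel spaces have fibers of varying dimension. The following lemma replaces the Gysin sequence for them. It is a form of the Lagrange multiplier duality for systems of quadrics (cf. \cite{Ag90}).

\begin{lem}\label{dual}
Let $L_\beta:\R^p\to\R^{p'}$ be a semialgebraic continuous family of linear maps over a compact semialgebraic set $B$. Put
$$\Sigma=\{(\beta,v)~|~L_\beta v=0,\ |v|=1\},\qquad X=\{(\beta,u)~|~L_\beta^tu=0,\ |u|=1\}.$$
Then $H^j(B,X)\cong H^{j+p-p'}(B,\Sigma)$, where these are the relative groups of the projections to $B$.
\end{lem}

\begin{proof}
Let $\widetilde\Sigma$ and $\widetilde X$ be defined without the conditions on the norms. They are the open mapping cylinders of the projections, so their cohomology with compact supports is $H^*(B,\Sigma)$ and $H^*(B,X)$, respectively. Consider
$$Q=\{(\beta,v,u)~|~\langle L_\beta v,u\rangle\geqslant0\}.$$
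The complement in $Q$ of the closed subset $\widetilde\Sigma\times\R^{p'}$ is a bundle of closed half-spaces. It has the form $Q'\times[0,\infty)$, so its cohomology with compact supports vanishes. Hence $H_c^i(Q)\cong H_c^{i-p'}(\widetilde\Sigma)$. By symmetry, $H_c^i(Q)\cong H_c^{i-p}(\widetilde X)$.
\end{proof}

\begin{prop}\label{three}
For $n\geqslant3$, the manifold $V_3(\Oc^n)$ is rationally hyperbolic.
\end{prop}

\begin{proof}
Apply Lemma \ref{dual} to $B=V_2(\Oc^n)$ and
$$L_{(a,b)}:\Oc^2\longrightarrow\Oc^n,\qquad (x,y)\mapsto xa+yb .$$
Then $X=V_3(\Oc^n)$. After rescaling, $\Sigma$ consists of all $(a,b,x,y)$ with $xa+yb=0$ and $|x|=|y|=1$.

We first determine $\Sigma$. Taking real inner products with $a$ and $b$ shows that $x$ and $y$ are imaginary. Put $c=xa=-yb$, so that $a=-xc$ and $b=yc$. Then $0=\langle a,b\rangle=-\langle x,y\rangle$. So $\Sigma$ maps to $V_2(\mathrm{Im}\,\Oc)=V_2(\R^7)$. This map is $\mathrm{Spin}(7)$-equivariant with homogeneous target, hence a fiber bundle. Over $(e_1,e_2)$, the fiber consists of the unit vectors $c$ with $\langle E_1c,E_iE_2c\rangle=0$ for all $i$. This is automatic for $i=1,2$, and for the other indices it reads
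$$\langle E_1E_2E_ic,c\rangle=0\qquad(3\leqslant i\leqslant7).$$
The five operators $E_1E_2E_i$ satisfy the hypothesis of Lemma \ref{quat}. So the fiber is $V_2(\Ha^n)$, which has the cohomology of $S^{4n-5}\times S^{4n-1}$. The base $V_2(\R^7)$ is simply connected and has the cohomology of $S^{11}$. In the Serre spectral sequence, all classes of positive total degree at most $4n$ have odd degree. Therefore, up to degree $4n-1$, the reduced cohomology of $\Sigma$ has a basis of three classes, of degrees $11$, $4n-5$ and $4n-1$.

The reduced cohomology of $B$ has a basis in degrees $8n-9$, $8n-1$ and $16n-10$. Since $4n\leqslant8n-10$, Lemma \ref{dual} gives
$$H^j(B,X)\cong H^{j-8n+16}(B,\Sigma)\cong\widetilde H^{j-8n+15}(\Sigma)\qquad(j\leqslant12n-16).$$
In this range $H^*(B,X)$ thus has a basis in the even degrees $8n-4$, $12n-20$ and $12n-16$, while $\widetilde H^*(B)$ lies in odd degrees. By the exact sequence of the pair, $\widetilde H^j(X)=0$ for $j<8n-9$, and $X$ has four linearly independent classes of degrees
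$$8n-9,\qquad 8n-5,\qquad 12n-21,\qquad 12n-17 .$$

These degrees are less than $2(8n-9)$. So the classes are represented by closed generators $u_1,\cdots,u_4$ of the minimal model of $X$. By \cite[Corollary 1.1]{QTY22} and Lemma \ref{conn}, $X$ is a simply connected closed manifold of dimension $24n-27$. Hence $H^{24n-38}(X)\cong H_{11}(X)=0$, and $u_3u_4$ is exact. The differential of a decomposable element has no quadratic part, so the model also has a generator of degree $24n-39$. The degrees of these five odd generators have sum
$$64n-91>2(24n-27)-1 .$$
By (b), $X$ is not elliptic.
\end{proof}

For $k\geqslant4$ we pass to fixed point sets of circle actions. The following subset of $\Sp(2)$ will appear.

\begin{lem}\label{Y}
Let $\sigma\in\Sp(2)$ with $\sigma^2=-I_2$, and put
$$Y=\{g\in\Sp(2)~|~\rt g=\rt(g\sigma)=0\}.$$
Then the Poincar\'e polynomial of $Y$ is $1+u^3+u^7+u^8$.
\end{lem}

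\begin{proof}
The set of pairs $(g,\theta)\in\Sp(2)\times S^1$ with $\rt(ge^{\theta\sigma})>0$ is a bundle of open arcs over $\Sp(2)\setminus Y$. It is also homeomorphic to $U\times S^1$, where $U=\{h\in\Sp(2)~|~\rt h>0\}$. Every $h\in\Sp(2)$ is conjugate to some $\mathrm{diag}(e^{\mathrm i\varphi},e^{\mathrm i\psi})$ with $\varphi,\psi\in[0,\pi]$, and $h\in U$ if and only if $\varphi+\psi<\pi$. So $U$ is contracted by $h\mapsto\exp(s\log h)$, and $\Sp(2)\setminus Y\simeq S^1$.

By Poincar\'e--Lefschetz duality, $H^j(\Sp(2),Y)\cong H_{10-j}(S^1)$. This group is $\Q$ for $j=9,10$ and zero otherwise, and for $j=10$ it maps isomorphically to $H^{10}(\Sp(2))$. Since $\Sp(2)$ has Poincar\'e polynomial $1+u^3+u^7+u^{10}$, the exact sequence of the pair gives the result.
\end{proof}

\begin{prop}\label{four}
For $4\leqslant k\leqslant n$, the cohomology of $V_k(\Oc^n)$ does not satisfy Poincar\'e duality.
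\end{prop}

\begin{proof}
Suppose that it does. Write $\Oc^n=\Oc^4\oplus\Oc^{n-4}$, and define $J$ on $\Oc^4$ by $J(c_1,c_2,c_3,c_4)=(-c_2,c_1,-c_4,c_3)$. It commutes with all $E_i$. Let $\theta\in S^1$ act on a frame by applying $e^{\theta J}\oplus I$ to every row, and then rotating each of the first two pairs of rows by
$$(a,a')\mapsto(a\cos\theta-a'\sin\theta,\ a\sin\theta+a'\cos\theta).$$
The fixed point set is $X'\times V_{k-4}(\Oc^{n-4})$, where
$$X'=\{(a,b)\in\Oc^4\oplus\Oc^4~|~(a,Ja,b,Jb)\in V_4(\Oc^4)\},$$
and the second factor is a point if $k=4$. A connected finite dimensional graded-commutative algebra satisfies Poincar\'e duality exactly when its socle is one-dimensional. The dimension of the socle is multiplicative under tensor products. So by (c), each component of $X'$ satisfies Poincar\'e duality.

Put $K=E_1E_2$. Conjugation by $e^{\theta K}$ preserves the span of the $E_i$, so a second circle acts on $X'$ by
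$$(a,b)\mapsto\big(e^{\theta(K-J)}a,\ e^{\theta(K+J)}b\big).$$
The space $\Oc^4$ is the orthogonal sum of $M'=\ker(K-J)$ and $\ker(K+J)$. The operators $E_1,E_2$ interchange the two summands, while $J,E_3,\cdots,E_7$ preserve them. Thus $\dim M'=16$, and the fixed points are the pairs $(a,E_1c)\in X'$ with $a,c\in M'$.

On $M'$, the operators $P_i=E_iJ$ $(3\leqslant i\leqslant7)$ are anticommuting symmetric involutions, with product $E_3\cdots E_7K=\pm I$. Let $a,c\in M'$ be unit vectors and $b=E_1c$. Then $a,Ja,b,Jb$ are orthonormal over $\R$. The planes $\mathrm{Span}\{a,Ja\}$ and $\mathrm{Span}\{b,Jb\}$ are isotropic exactly when $\langle P_ia,a\rangle=\langle P_ic,c\rangle=0$ for all $i$. The mixed conditions are automatic for $E_3,\cdots,E_7$. Both $E_1$ and $E_2$ map $\mathrm{Span}\{b,Jb\}$ onto $\mathrm{Span}\{c,Jc\}$, so the remaining conditions are
$$\langle a,c\rangle=\langle a,Jc\rangle=0 .$$

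By Lemma \ref{quat}, we may regard $\sqrt2a$ and $\sqrt2c$ as elements of $\Sp(2)$, and $J$ as right multiplication by some $\sigma\in\Sp(2)$ with $\sigma^2=-I_2$. The last two conditions then say that $2\overline a^tc$ lies in the set $Y$ of Lemma \ref{Y}. Hence the fixed point set of the second circle is $\Sp(2)\times Y$. It is connected, its top cohomology is in degree $18$, and its Betti numbers satisfy $b_{17}=1$ and $b_1=0$. This contradicts (c), applied to the component of $X'$ containing it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hyp}]
The connectivity is Lemma \ref{conn}, and the case $k=3$ is Proposition \ref{three}. For $k\geqslant4$, Proposition \ref{four} and (b) show that $V_k(\Oc^n)$ is not elliptic. A simply connected closed manifold satisfies Poincar\'e duality, which gives the last assertion.
\end{proof}

\begin{proof}[Proof of Corollary \ref{group}]
The sphere $V_1(\Oc)=S^7$ is an $H$-space, and $V_2(\Oc^2)$ is not, by \cite{Ja61} and \cite{DS69}. For $n\geqslant3$, the space $V_n(\Oc^n)$ is rationally hyperbolic. On the other hand, a simply connected $H$-space with finite dimensional cohomology is rationally a product of odd spheres by Hopf's theorem, and compact homogeneous spaces have finite dimensional rational homotopy.

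For the last assertion, it suffices to show that the inclusion $V_n(\Oc^n)\to V_{3n}(\Oc^{3n})$ is null-homotopic for even $n$. Since $\kappa(2)\geqslant4$, there is a frame $B\in V_{2n}(\Oc^n)$. By Lemma \ref{conn}, a path in $V_{2n}(\Oc^{2n})$ joins $I_{2n}$ to $(B,0)$. So the inclusion $A\mapsto A\oplus I_{2n}$ is homotopic to the map at $\theta=0$ in the family
$$A\longmapsto\begin{pmatrix}A\cos\theta&0&I_n\sin\theta\\0&B&0\end{pmatrix}\in V_{3n}(\Oc^{3n}),\qquad 0\leqslant\theta\leqslant\frac\pi2 .$$
The map at $\theta=\pi/2$ is constant.
\end{proof}

\end{document}
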